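\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,tikz,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Exa}{Example}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Unions of Bases with the Smallest Possible Spark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how small the spark of a union of $q+1$ orthonormal bases can be when its mutual coherence is given. For more than two bases, the lower bound of Gribonval and Nielsen was known to be attained when $q$ is a power of two and the dimension is an even power of $q$. We determine the smallest mutual coherence $\mu$ for every number of bases and every value of the spark. When the spark exceeds $q$, this value is attained by a real dictionary in every dimension $d\ge(1+o(1))\mu^{-2}$, while $d\ge\mu^{-2}$ is necessary. In particular, $q+1$ bases of $\R^d$ can attain the Gribonval--Nielsen bound if $d\ge q^2+Cq^{16/9}$ and cannot if $d<q^2$. This solves a problem of Zhang and Ge asymptotically. For every $q$, we also attain the bound with $q+1$ real mutually unbiased bases in infinitely many dimensions. The proofs use random unitary dilations and graph decompositions.
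\end{abstract}

\begin{IEEEkeywords}
Spark, Mutual Coherence, Tur\'an Graphs, Unitary Dilations, Nets, Mutually Unbiased Bases.
\end{IEEEkeywords}

\section{Introduction}

A signal has many representations in a redundant dictionary $D$, and two parameters are commonly used to decide whether a sparse one is unique \cite{DE}. The \textit{spark} $\eta(D)$ is the least size of a linearly dependent family of columns of $D$. For unit columns, the \textit{mutual coherence} $\mu(D)$ is the largest modulus of an off-diagonal entry of $D^*D$. This paper determines the extremal relation between them for dictionaries
$$
D=\begin{pmatrix}B_0&B_1&\cdots&B_q\end{pmatrix},\qquad q\ge1,
$$
where each $B_i$ is an orthonormal basis of $\K^d$ and $\K$ is $\R$ or $\CC$.

\subsection{Background}

Let $\|x\|_0$ be the size of the support of $x$. A representation $y=Dx$ with $\|x\|_0<\eta(D)/2$ is the unique sparsest one, so lower bounds on the spark are uniqueness guarantees. Donoho and Elad \cite{DE} showed that every dictionary obeys
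\begin{equation}\label{eq:DE}
\eta(D)\ge1+\frac1{\mu(D)}.
\end{equation}
Elad and Bruckstein \cite{EB} obtained $\eta(D)\ge2/\mu(D)$ for two orthonormal bases, with equality for the Dirac and Fourier bases in square dimensions. For $q+1$ bases, Gribonval and Nielsen \cite[Lemma 3]{GN} proved
\begin{equation}\label{eq:GN}
\eta(D)\ge\left(1+\frac1q\right)\frac1{\mu(D)}
\end{equation}
and asked whether equality is possible when $q\ge2$.

Shen, Yu, Shen and Li \cite{SYSL} answered this question when $q$ is a power of two. For $t=1,2$ they found $q+1$ bases of $\R^{q^{2t}}$ with $\mu(D)=q^{-t}$ and $\eta(D)=q^t+q^{t-1}$. Zhang and Ge \cite{ZG} extended the result to all $t\ge1$, again with $q$ a power of two. Theirs is the strongest earlier result known to us.

\subsection{Motivations}

The constructions in \cite{SYSL,ZG} depend on fields of characteristic two. They do not decide whether \eqref{eq:GN} is tight for four, six or seven bases, and they reach a thin set of dimensions. Zhang and Ge \cite[Problem 1]{ZG} asked for which dimensions and which numbers of bases equality in \eqref{eq:GN} can occur. Moreover, equality forces $q+1$ to divide the spark, so a different bound is needed for the other values of the spark. We address both questions.

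\subsection{Observations}

Let $q\ge1$ and $k\ge2$. Write $k=k_0+\cdots+k_q$ with nonnegative integers $k_i$ that differ by at most one. At least two of them are positive, so the equation
\begin{equation}\label{eq:lambda}
\sum_{i=0}^q\frac{k_i}{\lambda+k_i}=1
\end{equation}
has a unique positive root $\lambda=\lambda(k,q)$. It is the spectral radius of the Tur\'an graph, the complete multipartite graph with parts of sizes $k_i$. In particular,
$$
\lambda(k,q)=k-1\quad\text{if }k\le q+1,\qquad \lambda\big((q+1)s,q\big)=qs.
$$
A union of $q+1$ orthonormal bases of $\K^d$ with spark $k$ is subject to two restrictions (see Proposition \ref{pro:lower}).
\begin{enumerate}
\item The argument of Gribonval and Nielsen gives $\mu(D)\ge1/\lambda(k,q)$. This implies \eqref{eq:DE} and \eqref{eq:GN}.
\item We have $d\ge\mu(D)^{-2}$. Equality means that all inner products between different bases have modulus $d^{-1/2}$, that is, the $B_i$ are \textit{mutually unbiased bases} (MUBs).
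\end{enumerate}
The aim is therefore to find $k$ dependent columns at coherence $1/\lambda$, in dimensions as close to $\lambda^2$ as possible.

\subsection{Contributions}

Our main theorem shows that the first restriction is sharp for all $q$ and $k$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $q\ge1$, $k\ge2$ and $\lambda=\lambda(k,q)$. A union $D$ of $q+1$ orthonormal bases of $\K^d$ with
$$
\eta(D)=k\quad\mbox{and}\quad\mu(D)=1/\lambda
$$
exists for every integer $d\ge M+CM^{\theta}$, where
$$
M=\max\{\lambda^2,q^2\},\ \ \theta=\tfrac89\quad\text{if }\K=\R,
\qquad
M=\max\{\lambda^2,q\},\ \ \theta=\tfrac79\quad\text{if }\K=\CC.
$$
\end{thm}

If $k\ge q+1$, then $M=\lambda^2$, so the range of dimensions is best possible up to the lower order term. Taking $k=(q+1)s$ gives all parameters for which \eqref{eq:GN} is tight, and an asymptotic solution of the problem of Zhang and Ge.

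\begin{thm}\label{thm:GN}
If a union $D$ of $q+1$ orthonormal bases of $\K^d$ attains \eqref{eq:GN}, then for some integer $s\ge1$,
\begin{equation}\label{eq:par}
\eta(D)=(q+1)s,\qquad\mu(D)=\frac1{qs},
\end{equation}
and $d\ge(qs)^2$. Conversely, for all $q,s\ge1$ and every $d\ge(qs)^2+C(qs)^{16/9}$, some union of $q+1$ orthonormal bases of $\R^d$ satisfies \eqref{eq:par}. In particular, \eqref{eq:GN} is attained in $\R^d$ for every $d\ge q^2+Cq^{16/9}$ and for no $d<q^2$.
\end{thm}

The third theorem reaches the smallest dimension exactly.

\begin{thm}\label{thm:exact}
For every $q\ge1$ there is $s_0(q)$ such that $\CC^{q^2s^2}$ has $q+1$ MUBs whose union satisfies \eqref{eq:par} in each of the following cases.
\begin{enumerate}
\item $s\ge s_0(q)$ and $qs$ is even. The bases can be chosen real if there is a real Hadamard matrix of order $qs$. For every $q$, this holds for infinitely many $s$.
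\item $q$ is a prime power and a $(q+1,s)$-net exists. The bases can be chosen real if $q$ is even and there is a real Hadamard matrix of order $s$.
\end{enumerate}
\end{thm}

Nets are recalled in Section \ref{sec:nets}. The net in case 2) exists for $s=1$, for every prime power $s\ge q$, and for all sufficiently large $s$ \cite{CES}. The theorems of \cite{SYSL,ZG} are the instances $s=q^{t-1}$, with $q$ even, of case 2).

\subsection{Flowchart}

For Theorem \ref{thm:main} we first write down $k$ dependent vectors with the extremal Gram matrix. We place them at random in a space that already carries almost unbiased bases, and insert them into these bases by a unitary dilation. For Theorem \ref{thm:exact} we use, as in \cite{SYSL}, the MUBs that Wocjan and Beth \cite{WB} attach to a net. In case 1), the net is designed to contain the dependence. Figure \ref{fig:flow} shows the two routes.

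\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={draw,rounded corners,align=center,font=\footnotesize}]
\node (a) at (0,0) {bases in dimension\\ $p$ or $p^2$};
\node (b) at (4,0) {bases in all large dimensions\\ Theorem \ref{thm:amub}};
\node (c) at (8.3,0) {insertion of $k$ vectors\\ Theorem \ref{thm:insert}};
\node (d) at (12,0) {Theorems \ref{thm:main}, \ref{thm:GN}};
\node (e) at (0,-1.3) {graph\\ decomposition};
\node (f) at (4,-1.3) {marked nets\\ Theorem \ref{thm:marked}};
\node (g) at (8.3,-1.3) {choice of signs\\ Lemma \ref{lem:signs}};
\node (h) at (12,-1.3) {Theorem \ref{thm:exact}, case 1)};
\draw[->] (a)--(b); \draw[->] (b)--(c); \draw[->] (c)--(d);
\draw[->] (e)--(f); \draw[->] (f)--(g); \draw[->] (g)--(h);
\end{tikzpicture}
\caption{The two constructions.}\label{fig:flow}
\end{figure}

\subsection{Outline}

Section \ref{sec:gram} treats the lower bound and the extremal Gram matrix. Section \ref{sec:dil} develops the random dilations. Section \ref{sec:nets} constructs the almost unbiased bases and the nets. Section \ref{sec:proofs} deduces the three theorems. Examples follow in Section \ref{sec:exa}, and open cases in Section \ref{sec:con}.

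\section{Extremal Gram Matrices}\label{sec:gram}

This section proves the two restrictions and constructs $k$ vectors that meet the first one. We identify an orthonormal basis with the unitary matrix having it as columns. Over $\R$, unitary means orthogonal.

\subsection{The lower bound}

\begin{lemma}\label{lem:lambda}
Let $\lambda=\lambda(k,q)$ and $r=\max_ik_i$.
\begin{enumerate}
\item $\lambda(k,q)$ is strictly increasing in $k$.
\item $\lambda\le k-1$ and $\lambda\le qk/(q+1)$. The latter is an equality if and only if $q+1$ divides $k$.
\item $r\le2\lambda$ and $(q+1)r\le q+3\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:lambda} decreases in $\lambda$ and strictly increases in each $k_i$, which gives 1). It is at most $k/(\lambda+1)$. By strict concavity it is also at most $k/(\lambda+\frac{k}{q+1})$, with equality exactly when all $k_i$ are equal. This gives 2). Finally, it is at least $k/(\lambda+r)$, so
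$$
\lambda\ge k-r\ge\max\{1,r-1\}\ge r/2.
$$
Hence $k\le\lambda+r\le3\lambda$ and $(q+1)r\le k+q\le q+3\lambda$.
\end{proof}

The next proof is that of \cite[Lemma 3]{GN}, except that the support sizes are kept integral in the last step.

\begin{pro}\label{pro:lower}
Let $D$ be a union of $q+1$ orthonormal bases of $\K^d$. Then
$$
\mu(D)\ge d^{-1/2}\quad\mbox{and}\quad\mu(D)\ge1/\lambda(\eta(D),q).
$$
Consequently, if $D$ has $k$ dependent columns and $\mu(D)\le1/\lambda(k,q)$, then $\eta(D)=k$ and $\mu(D)=1/\lambda(k,q)$.
\end{pro}
\begin{proof}
Put $\mu=\mu(D)$. A column of $B_0^*B_1$ is a unit vector, so $d\mu^2\ge1$. Let $(x^0,\dots,x^q)$ be a sparsest nonzero null vector. Put $n_i=\|x^i\|_0$ and $t_i=\|x^i\|_1$, and scale so that $\sum_it_i=1$. From $x^i=-\sum_{j\ne i}B_i^*B_jx^j$ we get $t_i\le n_i\mu(1-t_i)$. Therefore
$$
1=\sum_it_i\le\sum_i\frac{n_i}{\mu^{-1}+n_i}.
$$
By concavity, the right side does not decrease if the $n_i$ are replaced by integers with the same sum that differ by at most one. Comparison with \eqref{eq:lambda} gives $\mu^{-1}\le\lambda(\eta(D),q)$. Under the last hypotheses we have $\eta(D)\le k$ and $\lambda(k,q)\le\mu^{-1}\le\lambda(\eta(D),q)$, so Lemma \ref{lem:lambda} forces equality.
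\end{proof}

\subsection{A dependent system}

Let $\mu=1/\lambda(k,q)$, $r=\max_ik_i$ and $n=(q+1)r$. Cut the identity matrix of order $n$ into blocks $E_0,\dots,E_q$ of size $n\times r$. Let $u_i\in\R^r$ consist of $k_i$ ones followed by zeros. The extremal system is a small rank one perturbation of each block.

\begin{lemma}\label{lem:gram}
There are $y_0,\dots,y_q\in\R^n$ with $\|y_i\|_2\le2\sqrt\mu$ such that the matrices $V_i=E_i+y_iu_i^T$ satisfy
\begin{equation}\label{eq:gram}
V_i^TV_i=I,\qquad V_i^TV_j=-\mu\,u_iu_j^T\quad(i\ne j),\qquad\sum_{i=0}^q\frac{V_iu_i}{1+\mu k_i}=0.
\end{equation}
\end{lemma}
\begin{proof}
Put
$$
\beta_i=\sqrt{1+\mu k_i},\qquad S_i=I+\frac{\mu}{1+\beta_i}u_iu_i^T,\qquad z=\sqrt\mu\sum_i\beta_i^{-1}E_iu_i.
$$
Then $S_iu_i=\beta_iu_i$ and $S_i^2=I+\mu u_iu_i^T$, and $\|z\|_2=1$ by \eqref{eq:lambda}. Define $V_i=(I-zz^T)E_iS_i$. Since $z^TE_iS_i=\sqrt\mu\,u_i^T$, we have
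$$
V_i^TV_j=S_iE_i^TE_jS_j-\mu u_iu_j^T,
$$
which gives the first two identities. The sum in \eqref{eq:gram} equals $\mu^{-1/2}(I-zz^T)z=0$. Finally, $V_i=E_i+y_iu_i^T$ with
$$
y_i=\frac{\mu}{1+\beta_i}E_iu_i-\sqrt\mu\,z.
$$
Both terms have norm at most $\sqrt\mu$, because $\beta_i\ge\sqrt{\mu k_i}$.
\end{proof}

\section{Random Dilations}\label{sec:dil}

This section enlarges many bases at once with little loss in coherence. For a single flat orthogonal matrix, that is, for two bases, changes of order were studied by Jaming and Matolcsi \cite{JM} and by Alexeev, Jasper and Mixon \cite{AJM}. We use the unitary dilation of Halmos \cite{Hal}, applied to randomly chosen vectors.

Throughout the section, $m$ exceeds a suitable absolute constant and
$$
\tau=6\sqrt{\log m}.
$$

\subsection{Dilations and random samples}

Let $A_i$ be unitary matrices of order $m$, and let $W_i$ be $m\times r$ matrices with $W_i^*W_i=I$. Put $P_i=W_iW_i^*$ and
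\begin{equation}\label{eq:dil}
B_i=\begin{pmatrix}(I-P_i)A_i&W_i\\ W_i^*A_i&0\end{pmatrix}.
\end{equation}
Block multiplication gives
\begin{equation}\label{eq:cross}
B_i^*B_j=\begin{pmatrix}
A_i^*(I-P_i-P_j+P_iP_j+W_iW_j^*)A_j&A_i^*(I-P_i)W_j\\
W_i^*(I-P_j)A_j&W_i^*W_j
\end{pmatrix}.
\end{equation}
For $i=j$ this is the identity. Thus $B_i$ is an orthonormal basis of $\K^{m+r}$ which contains the columns of $W_i$, extended by zeros. Interchanging $i$ and $j$ and taking adjoints exchanges the off-diagonal blocks of \eqref{eq:cross}, so we only need to estimate the upper one.

Let $Z$ be an orthonormal basis of $\K^m$, and write $\|x\|_Z=\|Z^*x\|_\infty$. A \textit{random sample} of size $n\le m$ from $Z$ is the $m\times n$ matrix obtained by drawing $n$ columns of $Z$ uniformly without replacement and multiplying them by independent uniform signs. Any fixed block of its columns is again a random sample.

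\begin{lemma}\label{lem:conc}
Let $F$ be a random sample of size $n$ from $Z$, and fix $x,y\in\K^m$ and $z\in\K^n$. Each of the inequalities
\begin{align}
|x^*Fz|&\le\tau\|x\|_Z\|z\|_2,\label{eq:c1}\\
|x^*FF^*y|&\le\frac nm|x^*y|+\tau\sqrt n\,\|x\|_Z\|y\|_Z\label{eq:c2}
\end{align}
fails with probability at most $4m^{-9}$. For \eqref{eq:c1}, this remains true when the drawn columns are fixed and only the signs are random.
\end{lemma}
\begin{proof}
Hoeffding's inequality \cite[Theorem 2 and Section 6]{Hoe} states that a sum $S$ of independent real variables with values in $[-c_l,c_l]$ satisfies
$$
\Pr(|S-\mathbb ES|>t)\le2\exp\Big(-\frac{t^2}{2\sum_lc_l^2}\Big).
$$
The same holds, with all $c_l=c$, for sampling without replacement from a population in $[-c,c]$. By separating real and imaginary parts, a complex sum of either kind deviates from its mean by more than $\tau(\sum_lc_l^2)^{1/2}$ with probability at most $4e^{-\tau^2/4}=4m^{-9}$.

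Let $f_l$ be the columns of $F$. Given the drawn columns, the terms $z_l\,x^*f_l$ are independent, centered, and bounded by $|z_l|\|x\|_Z$. This gives \eqref{eq:c1}. The terms $(x^*f_l)(f_l^*y)$ are sampled without replacement from $m$ numbers of modulus at most $\|x\|_Z\|y\|_Z$ with sum $x^*y$. This gives \eqref{eq:c2}.
\end{proof}

If two or more bases of $\K^m$ have coherence at most $\nu$, then $\nu\ge m^{-1/2}$. Hence
\begin{equation}\label{eq:rm}
r/m\le\sqrt{r/m}\le\nu\sqrt r\qquad(1\le r\le m).
\end{equation}

\subsection{Raising the dimension}

\begin{pro}\label{pro:raise}
Let $L,g,r$ be positive integers with $L+g\le m+1$ and $g\lfloor m/r\rfloor\ge L$. Suppose that $\K^m$ has $L+g$ orthonormal bases with coherence at most $\nu$, and that $\varepsilon=2\tau\nu\sqrt r\le1$. Then $\K^{m+r}$ has $L$ orthonormal bases with coherence at most $(1+4\varepsilon)\nu$.
\end{pro}
\begin{proof}
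Call $L$ of the bases $A_1,\dots,A_L$ and call the other $g$ auxiliary. Assign an auxiliary basis $Z_i$ to each $i$, using none more than $\lfloor m/r\rfloor$ times. Draw independently one random sample from each auxiliary basis, and cut it into disjoint blocks $W_i$ of $r$ columns, one for each index assigned to that basis. For $i\ne j$, either $Z_i=Z_j$ and $W_i^*W_j=0$, or $W_i$ and $W_j$ are independent.

Let $i\ne j$. Let $a$ be a column of $A_i$, let $b$ be a column of $A_j$, and let $y$ be a column of any of the given bases other than $A_i$ and $Z_i$. We claim that, with positive probability,
\begin{equation}\label{eq:three}
|a^*P_iy|\le\varepsilon\nu,\qquad|a^*W_iW_j^*b|\le\varepsilon\nu,\qquad|a^*P_iP_jb|\le\varepsilon\nu
\end{equation}
for all such choices. Note that $r/m\le\varepsilon/2$ by \eqref{eq:rm}.
\begin{enumerate}
\item By \eqref{eq:c2}, the first quantity is at most $\frac rm\nu+\tau\sqrt r\,\nu^2\le\varepsilon\nu$.
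\item For the second, condition on everything except the signs of $W_i$. Apply \eqref{eq:c1} with $z=W_j^*b$, whose norm is at most $\nu\sqrt r$.
\item The third vanishes if $Z_i=Z_j$. Otherwise condition on a value of $W_i$ for which the first inequality holds for all $y$. Then $x=P_ia$ satisfies $\|x\|_{Z_j}\le\varepsilon\nu$ and $|x^*b|\le\varepsilon\nu$. Applying \eqref{eq:c2} to $W_j$ gives $|x^*P_jb|\le\varepsilon^2\nu\le\varepsilon\nu$.
\end{enumerate}
We have used Lemma \ref{lem:conc} $O(m^4)$ times, so the claim follows from the union bound.

Define $B_i$ by \eqref{eq:dil}. By \eqref{eq:three}, the entries of the upper left block of \eqref{eq:cross} have modulus at most $(1+4\varepsilon)\nu$. An entry of the upper right block is $a^*w-a^*P_iw$ for a column $w$ of $W_j$. Here $P_iw=0$ if $Z_i=Z_j$, and \eqref{eq:three} applies otherwise, so the modulus is at most $(1+\varepsilon)\nu$. The entries of $W_i^*W_j$ have modulus at most $\nu$.
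\end{proof}

\subsection{Inserting the dependent system}

\begin{thm}\label{thm:insert}
Let $\lambda=\lambda(k,q)$ and $r=\max_ik_i$, and assume $(q+1)r\le m$. Suppose that $\K^m$ has $q+2$ orthonormal bases with coherence at most $\nu$, where
\begin{equation}\label{eq:room}
1/\nu\ge(\sqrt\lambda+7\tau)^2.
\end{equation}
Then some union $D$ of $q+1$ orthonormal bases of $\K^{m+r}$ has $\eta(D)=k$ and $\mu(D)=1/\lambda$.
\end{thm}
\begin{proof}
Let the bases be $A_0,\dots,A_q,Z$, and put $\mu=1/\lambda$. Let $F$ be a random sample of size $(q+1)r$ from $Z$. In the notation of Lemma \ref{lem:gram}, set
$$
F_i=FE_i,\qquad g_i=Fy_i,\qquad W_i=FV_i=F_i+g_iu_i^T.
$$
Since $F^*F=I$, we have $W_i^*W_i=I$ and $W_i^*W_j=-\mu u_iu_j^T$ for $i\ne j$. Let $D$ be the union of the bases \eqref{eq:dil}. The last identity in \eqref{eq:gram}, multiplied by $F$, is a dependence among $\sum_ik_i=k$ columns of $D$. By Proposition \ref{pro:lower}, it remains to choose $F$ so that $\mu(D)\le\mu$.

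With positive probability, the inequalities
\begin{equation}\label{eq:four}
|a^*g_i|\le2\tau\nu\sqrt\mu,\qquad
|a^*F_iu_j|,\ |a^*W_iu_i|\le\tau\nu\sqrt r,\qquad
|a^*F_iF_j^*b|\le2\tau\nu^2\sqrt r
\end{equation}
hold for all $i,j$, equal or not, and all columns $a,b$ of two different bases among $A_0,\dots,A_q$. Indeed, the first three are \eqref{eq:c1} with $z=y_i$, $E_iu_j$ and $V_iu_i$. For $i=j$ the last follows from \eqref{eq:c2} and \eqref{eq:rm}. For $i\ne j$ it follows from \eqref{eq:c1} applied to $F_i$ and $z=F_j^*b$, with only the signs of $F_i$ left random. There are $O(m^6)$ inequalities, so the union bound applies. Fix such an $F$.

Put $\delta=\tau\sqrt\mu$. We have $\nu\le\mu$ by \eqref{eq:room} and $\mu r\le2$ by Lemma \ref{lem:lambda}. Hence
$$
\tau\nu\sqrt r\le\tau\mu\sqrt r\le\sqrt2\,\delta,\qquad\tau^2\nu\le\delta^2.
$$
For all $i,j$,
$$
W_iW_j^*=F_iF_j^*+g_i(F_ju_i)^*+(F_iu_j)g_j^*+(u_i^Tu_j)g_ig_j^*,
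$$
and therefore \eqref{eq:four} gives
\begin{equation}\label{eq:WW}
|a^*W_iW_j^*b|\le2\tau\nu^2\sqrt r+\tau^2\nu^2\left(4\sqrt{\mu r}+4\mu r\right)\le(3\delta+14\delta^2)\nu.
\end{equation}
Now let $i\ne j$ and consider the blocks of \eqref{eq:cross}.
\begin{enumerate}
\item Since $P_iP_j=-\mu(W_iu_i)(W_ju_j)^*$, we have $|a^*P_iP_jb|\le\mu r\tau^2\nu^2\le2\delta^2\nu$. The estimate \eqref{eq:WW} applies to each of $P_i$, $P_j$ and $W_iW_j^*$. So the entries of the upper left block have modulus at most $(1+9\delta+44\delta^2)\nu$.
\item Since $(I-P_i)W_j=F_j+(g_j+\mu W_iu_i)u_j^T$, the entries of the upper right block have modulus at most $\nu+2\delta\nu+\sqrt2\,\delta\nu$.
\item The entries of the lower right block are $0$ or $-\mu$.
\end{enumerate}
The bounds in 1) and 2) are at most
$$
(1+7\delta)^2\nu=\mu\nu(\sqrt\lambda+7\tau)^2\le\mu.
$$
Thus $\mu(D)\le\mu$.
\end{proof}

\section{Nets and Unbiased Bases}\label{sec:nets}

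This section supplies the bases needed in Theorem \ref{thm:insert}, and then the nets needed in Theorem \ref{thm:exact}.

\subsection{Bases from nets}

\begin{defi}
A $(q+1,n)$-net is a set $X$ of $n^2$ points with $q+1$ partitions, called classes, into $n$ lines of $n$ points, such that any two lines from different classes share exactly one point.
\end{defi}

For a prime power $n\ge q$, any $q+1$ parallel classes of the plane $\F_n^2$ form such a net. We use the construction of Wocjan and Beth \cite{WB} in the following form. Versions with general unitary blocks appear in \cite{KMR,KKMM}.

\begin{lemma}\label{lem:WB}
For each line $\ell$ of a $(q+1,n)$-net, choose an orthonormal basis of $\K^\ell$ with entries of modulus at most $\rho$, and extend its vectors by zero to $X$. The classes then give $q+1$ orthonormal bases of $\K^X$ with coherence at most $\rho^2$.
\end{lemma}
\begin{proof}
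The lines of one class partition $X$. The supports of two vectors from different classes share at most one point.
\end{proof}

A \textit{Hadamard matrix} over $\K$ is a square matrix with unimodular entries in $\K$ and orthogonal columns. Over $\CC$, the Fourier matrix is an example of every order. Normalized Hadamard matrices give $\rho^2=1/n$ in Lemma \ref{lem:WB}, hence MUBs.

\subsection{Almost unbiased bases in every large dimension}

\begin{thm}\label{thm:amub}
For every sufficiently large integer $m$,
\begin{enumerate}
\item $\R^m$ has at least $\sqrt m-m^{0.385}$ orthonormal bases with coherence at most $(\sqrt m-m^{0.385})^{-1}$;
\item $\CC^m$ has at least $m-m^{0.53}$ orthonormal bases with coherence at most $(\sqrt m-m^{0.27})^{-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
By the theorem of Baker, Harman and Pintz \cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all large $x$. We also use $\lfloor x\rfloor\ge x/2$ for $x\ge1$.

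1) Let $p$ be the largest prime with $p^2<m$, and put $r=m-p^2$. Then $\sqrt m-p=O(m^{0.2625})$ and $r=O(m^{0.7625})$. Let $\chi$ be the quadratic character of $\F_p$ and $J$ the all-ones matrix of order $p$. Paley's matrix $Q=(\chi(x-y))_{x,y\in\F_p}$ satisfies $QQ^T=pI-J$ and $QJ=0$ \cite{Pal}. Hence $p^{-1/2}Q+p^{-1}J$ is orthogonal (compare \cite{JM}). Using it on every line of $\F_p^2$, Lemma \ref{lem:WB} gives $p+1$ bases of $\R^{p^2}$ with coherence at most
$$
\nu=(p^{-1/2}+p^{-1})^2\le(p-2\sqrt p)^{-1}.
$$
Apply Proposition \ref{pro:raise} in dimension $p^2$ with $g=\lceil2r/p\rceil$ and $L=p+1-g$. Its hypotheses hold, since $g\lfloor p^2/r\rfloor\ge p\ge L$ and $\varepsilon=O(m^{-0.11875}\sqrt{\log m})$. We obtain $L=\sqrt m-O(m^{0.2625})$ bases of $\R^m$, and the reciprocal of their coherence is at least
$$
(p-2\sqrt p)(1-4\varepsilon)=\sqrt m-O\big(m^{0.38125}\sqrt{\log m}\big).
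$$

2) Let $p$ be the largest prime below $m$, and put $r=m-p=O(m^{0.525})$. The space $\CC^p$ has $p+1$ MUBs \cite{Iva,WF}. Apply Proposition \ref{pro:raise} in dimension $p$ with $\nu=p^{-1/2}$, $g=2r$ and $L=p+1-2r$. Here $g\lfloor p/r\rfloor\ge p\ge L$ and $\varepsilon=O(m^{-0.2375}\sqrt{\log m})$. We obtain $m-O(m^{0.525})$ bases of $\CC^m$, and the reciprocal of their coherence is at least $\sqrt p\,(1-4\varepsilon)=\sqrt m-O(m^{0.2625}\sqrt{\log m})$.
\end{proof}

\subsection{Marked nets}

\begin{defi}
A $(q+1,qs)$-net is marked if $s$ lines are chosen in each class so that every point lies on no chosen line or on exactly two.
\end{defi}

In planes of even order, such configurations arise as duals of the arcs of Korchm\'aros and Mazzocca \cite{KM}. Our nets need not lie in a plane.

\begin{lemma}\label{lem:signs}
If there are a marked $(q+1,qs)$-net and a Hadamard matrix of order $qs$ over $\K$, then $\K^{q^2s^2}$ has $q+1$ MUBs whose union satisfies \eqref{eq:par}.
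\end{lemma}
\begin{proof}
Let $\ell$ be a chosen line in class $i$. Each $x\in\ell$ lies on exactly one other chosen line, in a class $j\ne i$. Put $v_\ell(x)=1$ if $i<j$ and $v_\ell(x)=-1$ if $i>j$, and let $v_\ell$ vanish off $\ell$. Then $\sum_\ell v_\ell=0$.

Apply Lemma \ref{lem:WB} with a normalized Hadamard matrix on each line. On a chosen line $\ell$, first multiply the rows of this matrix by unimodular scalars in $\K$ so that its first column is $v_\ell/\sqrt{qs}$. The resulting MUBs have coherence $1/(qs)$ and $(q+1)s$ dependent columns. Proposition \ref{pro:lower} gives \eqref{eq:par}.
\end{proof}

To construct marked nets we use a decomposition theorem of Keevash. In a graph with a given vertex partition, the \textit{edge vector} lists the numbers of edges between pairs of parts. The \textit{degree vector} of a vertex lists its numbers of neighbours in the parts. The following is \cite[Theorem 3.3]{Kee} for graphs with independent parts, and comes from \cite[Theorem 7.8]{Kee2}. The divisibility condition imposed there on pairs of vertices is automatic for graphs.

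\begin{thm}[Keevash]\label{thm:kee}
Let $H$ be a graph on $v$ vertices, partitioned into nonempty independent sets $Y_1,\dots,Y_t$. Let $G$ have parts $N_1,\dots,N_t$, where $N_\alpha$ and $N_\beta$ are completely joined if $H$ has an edge between $Y_\alpha$ and $Y_\beta$, and $G$ has no other edges. Suppose that
\begin{enumerate}
\item the edge vector of $G$ is an integer multiple of that of $H$;
\item the degree vector of each vertex of $N_\alpha$ is an integer combination of degree vectors of vertices of $Y_\alpha$;
\item $2^{-50v^3}n\le|N_\alpha|\le n$ for all $\alpha$, where $n$ is sufficiently large in terms of $v$.
\end{enumerate}
Then the edges of $G$ can be partitioned into copies of $H$, each having $Y_\alpha$ inside $N_\alpha$ for all $\alpha$.
\end{thm}

\begin{thm}\label{thm:marked}
For every $q\ge1$ there is $s_0(q)$ such that a marked $(q+1,qs)$-net exists whenever $s\ge s_0(q)$ and $qs$ is even.
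\end{thm}
\begin{proof}
For $q=1$, choose all rows and columns of an $s\times s$ grid. Let $q\ge2$. Let $G$ be the complete $(q+1)$-partite graph on $N_0,\dots,N_q$, where $|N_i|=qs$. Split $N_i$ into parts $N_i^+$ and $N_i^-$ of sizes $s$ and $(q-1)s$.

The graph $H$ has corresponding parts $Y_i^+$ and $Y_i^-$. For $T\subseteq\{0,\dots,q\}$, a clique of type $T$ has one vertex in $Y_i^+$ for each $i\in T$ and one in $Y_i^-$ for each $i\notin T$. Let $H$ be the vertex-disjoint union of one clique of each type $T$ with $|T|=2$, and of $\binom q2$ cliques of type $\emptyset$. We check the conditions of Theorem \ref{thm:kee}.
\begin{enumerate}
\item For $i\ne j$, the numbers of edges of $H$ in $Y_i^+\times Y_j^+$, $Y_i^+\times Y_j^-$ and $Y_i^-\times Y_j^-$ are
$$
1,\qquad q-1,\qquad\binom{q-1}2+\binom q2=(q-1)^2.
$$
They are positive, and the corresponding numbers for $G$ are $s^2$ times as large. Neither graph has other edges.
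\item For each $j\ne i$, a vertex of $N_i$ has $s$ neighbours in $N_j^+$ and $(q-1)s$ in $N_j^-$. This vector is $s$ times the sum of the degree vectors of the $q$ vertices of $Y_i^+$, which settles $N_i^+$.

For $N_i^-$, take an $s$-regular loopless multigraph on $\{0,\dots,q\}\setminus\{i\}$. If $q$ is even, use $s$ copies of a perfect matching. If $q$ is odd, then $s$ is even, and we use $s/2$ copies of a $q$-cycle. For each of its $qs/2$ edges $T$, take the degree vector of the vertex of $Y_i^-$ in the clique of type $T$. Add $qs/2$ times the degree vector of the vertex of $Y_i^-$ in a clique of type $\emptyset$. For each $j\ne i$, exactly $s$ of these $qs$ terms contribute one to $Y_j^+$, and the others contribute one to $Y_j^-$. The sum is the required vector.
\item Take $n=qs$. All parts have size between $n/q$ and $n$, and $v\ge q$ depends only on $q$.
\end{enumerate}
Thus, for large $s$, the edges of $G$ are partitioned into $(qs)^2$ cliques of order $q+1$, each with zero or two vertices in $\bigcup_iN_i^+$. Take these cliques as points. For each vertex of $N_i$, the cliques containing it form a line of class $i$. Each edge lies in exactly one clique, so this is a $(q+1,qs)$-net. The lines given by $\bigcup_iN_i^+$ mark it.
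\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

We now combine the preceding constructions.

\subsection{Proof of Theorem \ref{thm:main}}

Since $d>C$, a large choice of $C\ge2$ makes $d$ exceed any given absolute constant. If $M\ge d/2$, then $d-M\ge2M^\theta\ge d^\theta$. Otherwise $d-M\ge d/2\ge d^\theta$. In both cases $M\le d-d^\theta$.

Put $r=\max_ik_i$ and $m=d-r$. Lemma \ref{lem:lambda} gives $r\le2\lambda\le2\sqrt d$. For large $d$ it follows that
\begin{equation}\label{eq:M}
M\le m-\tfrac12m^\theta,\qquad\lambda\le\sqrt M\le\sqrt m-\tfrac14m^{\theta-1/2}.
\end{equation}
We verify the hypotheses of Theorem \ref{thm:insert} for the bases of Theorem \ref{thm:amub}.
\begin{enumerate}
\item By Lemma \ref{lem:lambda} and \eqref{eq:M}, $(q+1)r\le q+3\lambda\le M+3\sqrt m\le m$.
\item If $\K=\R$, then $q\le\sqrt M\le\sqrt m-\frac14m^{7/18}$. If $\K=\CC$, then $q\le M\le m-\frac12m^{7/9}$. Since $7/18>0.385$ and $7/9>0.53$, Theorem \ref{thm:amub} provides at least $q+2$ bases.
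\item Since $\theta-\frac12>\frac14$,
$$
(\sqrt\lambda+7\tau)^2=\lambda+O\big(m^{1/4}\sqrt{\log m}\big)\le\sqrt m-\tfrac15m^{\theta-1/2}.
$$
The exponent $\theta-\frac12$ is $7/18>0.385$ over $\R$ and $5/18>0.27$ over $\CC$. So these bases satisfy \eqref{eq:room}.
\end{enumerate}
All implied constants are absolute. Theorem \ref{thm:insert} gives the required dictionary in dimension $m+r=d$.\qed

\subsection{Proof of Theorem \ref{thm:GN}}

Suppose that $D$ attains \eqref{eq:GN}, and put $k=\eta(D)$. Proposition \ref{pro:lower} and Lemma \ref{lem:lambda} give
$$
\frac{qk}{q+1}=\frac1{\mu(D)}\le\lambda(k,q)\le\frac{qk}{q+1}.
$$
Hence $k=(q+1)s$ for an integer $s$, so $\mu(D)=1/(qs)$ and $d\ge(qs)^2$. For the converse, apply Theorem \ref{thm:main} with $k=(q+1)s$, for which $\lambda=qs$ and $M=(qs)^2$. The last assertion follows by taking $s=1$ in the converse and using $s\ge1$ in the lower bound.\qed

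\subsection{Proof of Theorem \ref{thm:exact}}

1) Combine Theorem \ref{thm:marked} with Lemma \ref{lem:signs}. By Dirichlet's theorem there are infinitely many primes $p\equiv-1\pmod{4q}$. Each satisfies $p\equiv3\pmod4$, so Paley's construction \cite{Pal} gives a real Hadamard matrix of order $p+1$. Thus $s=(p+1)/q$ is admissible over $\R$ for all large such $p$.

2) We start with $s=1$. The bases are of the quadratic type used in \cite{WF}. For even $q$, they and the dependence below are those of \cite{ZG} with $t=1$. Let $\psi$ be a nontrivial additive character of $\F_q$. For $x\in\F_{q^2}$ write $\bar x=x^q$, and define
$$
\phi_{a,b}(x)=\frac1q\,\psi(ax\bar x+b\bar x+\bar bx),\qquad a\in\F_q,\quad b\in\F_{q^2}.
$$
The functions $x\mapsto\psi(b\bar x+\bar bx)$ are the distinct additive characters of $\F_{q^2}$. Hence $B_a=(\phi_{a,b})_b$ is an orthonormal basis, and it is unbiased to the standard basis $B_\infty=(e_x)_x$. For $a\ne0$,
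$$
ax\bar x+b\bar x+\bar bx=a(x+b/a)\overline{(x+b/a)}-b\bar b/a.
$$
The norm $x\bar x$ vanishes only at $0$ and takes each value in $\F_q^*$ exactly $q+1$ times, so
$$
\sum_x\psi(ax\bar x)=1-(q+1)=-q.
$$
Applying these identities to $a-a'$ and $b-b'$ gives $|\phi_{a',b'}^*\phi_{a,b}|=1/q$ for $a\ne a'$. We thus have $q+1$ MUBs of $\CC^{q^2}$, which are real if $q$ is even. Since $x\bar x\ne0$ for $x\ne0$, summation over $a$ gives
\begin{equation}\label{eq:simplex}
\sum_{a\in\F_q}\phi_{a,0}-e_0=0.
\end{equation}

For general $s$, apply Lemma \ref{lem:WB} to the $(q+1,s)$-net, using a normalized Hadamard matrix whose rows are scaled to make the first column constant. This gives MUBs $B_a'$, $a\in\F_q\cup\{\infty\}$, in dimension $s^2$. In each of them the all-ones vector $\bm1$ is a combination of $s$ columns. The bases $B_a\otimes B_a'$ are MUBs in dimension $q^2s^2$, and can be chosen real under the stated conditions. The tensor product of \eqref{eq:simplex} with $\bm1$ is a dependence among $(q+1)s$ of their columns. Proposition \ref{pro:lower} gives \eqref{eq:par}.\qed

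\section{Examples}\label{sec:exa}

The following cases are not covered by \cite{SYSL,ZG}.

\begin{Exa}
With $s=\lfloor k/(q+1)\rfloor$, equation \eqref{eq:lambda} becomes
$$
\lambda^2-(k-2s-1)\lambda-qs(s+1)=0.
$$
For three bases and spark $4$, this gives $\lambda=(1+\sqrt{17})/2$. The smallest coherence is therefore $(\sqrt{17}-1)/8\approx0.390$, and it is attained in $\R^d$ for all large $d$. The bound \eqref{eq:GN} gives only $0.375$.
\end{Exa}

\begin{Exa}
Let $q=3$, $s=1$ and $\omega=e^{2\pi\mathrm i/3}$. In $\F_9=\F_3(\sqrt{-1})$ the norm is $x_1^2+x_2^2$. As arrays indexed by $(x_1,x_2)$,
$$
\phi_{a,0}=\frac13\begin{pmatrix}1&\omega^a&\omega^a\\ \omega^a&\omega^{2a}&\omega^{2a}\\ \omega^a&\omega^{2a}&\omega^{2a}\end{pmatrix},\qquad a=0,1,2.
$$
Their sum is $e_0$. We obtain four bases of $\CC^9$ with $\eta(D)=4$ and $\mu(D)=1/3$. By Theorem \ref{thm:GN}, four bases cannot attain \eqref{eq:GN} in a smaller dimension.
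\end{Exa}

\begin{Exa}
Let $q=6$, which is not a prime power. For every large prime $p\equiv11\pmod{12}$, Theorem \ref{thm:exact} gives seven MUBs of $\R^{(p+1)^2}$ with $\eta(D)=7(p+1)/6$ and $\mu(D)=1/(p+1)$.
\end{Exa}

\section{Conclusion}\label{sec:con}

The smallest coherence of a union of $q+1$ orthonormal bases with spark $k$ is $1/\lambda(k,q)$, for all $q\ge1$ and $k\ge2$. For $k>q$, it is attained in every dimension above $(1+o(1))\lambda^2$ and in none below $\lambda^2$. In particular, the Gribonval--Nielsen bound is tight for every number of bases, even among real MUBs.

We have not computed $C$ or $s_0(q)$, and the problem of Zhang and Ge remains open in general in the window $q^2\le d<q^2+Cq^{16/9}$. Its left end requires $q+1$ MUBs in dimension $q^2$, and is attained over $\CC$ for every prime power $q$. Over $\R$ there are arithmetic obstructions: four MUBs of $\R^{n^2}$, $n>1$, exist only if $4$ divides $n$ \cite{BSTW}. Hence, if the Hadamard conjecture holds, Theorem \ref{thm:exact} covers all possible real cases with $q\ge3$ and $s\ge s_0(q)$. Over $\CC$, we do not know whether its parity condition can be dropped when $q$ is not a prime power.

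\end{document}
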